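# The sharp smoothness threshold for self-affine manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandt and Kravchenko proved that a $C^2$ self-affine curve in the plane is a segment or a parabolic arc. We prove the corresponding theorem in every dimension and codimension. If a self-affine set in $\mathbb R^n$ is a $C^n$ submanifold near one of its points, then it lies in an affinely homogeneous polynomial graph of the same dimension. In every dimension and codimension this fails for $C^{n-1,\alpha}$, for each $\alpha<1$. For arcs we also settle the endpoint, which strengthens the planar theorem itself. We also answer four questions of Feng and Käenmäki. No separation condition is used.

## 1. Introduction

A nonempty compact set $E\subset\mathbb R^n$ is *self-affine* if $E=f_1(E)\cup\dots\cup f_N(E)$ for invertible affine contractions $f_i$. Contractivity in any common norm suffices, since long compositions are then Euclidean contractions. In particular, invertible affine images of self-affine sets are self-affine.

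We write $S$ for the semigroup generated by the $f_i$, and call the sets $f(E)$, $f\in S$, *pieces*. A *self-affine measure* is the image of a Bernoulli measure with positive weights under the coding map $\pi:\{1,\dots,N\}^{\mathbb N}\to E$. Its support is $E$.

Put $m_r(t)=(t,t^2,\dots,t^r)$. A *moment curve* is the image of $m_r(\mathbb R)$ under an injective affine map $\mathbb R^r\to\mathbb R^n$, where $1\le r\le n$. Submanifolds are always embedded.

### Previous results

Bandt and Kravchenko [BK, Theorems 2 and 3] constructed a three-parameter family of $C^1$ self-affine plane curves. They proved that the only $C^2$ self-affine plane curves are segments and parabolic arcs.

The strongest extension I know of is due to Feng and Käenmäki [FK]. They proved that an *analytic* curve in $\mathbb R^n$ containing a nontrivial self-affine set is an arc of a moment curve. They also proved that a *compact algebraic* hypersurface contains no nontrivial self-affine set. They asked:

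* **Q1.** If a self-affine set lies in a $C^2$ plane curve, must it lie in an analytic curve?
* **Q2.** Can a self-affine set lie in a strictly convex $C^2$ curve but in no parabola?
* **Q3.** When can an analytic curve have positive self-affine measure?
* **Q4.** Which algebraic hypersurfaces contain nontrivial self-affine sets?

In other directions, Tetenov and Chelkanova [TC] characterized segments and parabolic arcs as the self-affine plane arcs admitting affine shifts arbitrarily close to the identity. Hölder exponents of particular classes of self-affine curves are studied in [P, BKK].

### New results

Call $Z\subset\mathbb R^n$ a *$d$-dimensional model* if the following hold.

* **(M1)** In suitable affine coordinates, $Z$ is the graph of a polynomial map $\mathbb R^d\to\mathbb R^{n-d}$.
* **(M2)** A connected Lie group of unipotent affine maps acts transitively on $Z$.
* **(M3)** $\gamma Z=Z$ for some invertible affine map $\gamma$ whose linear part has spectral radius less than $1$.

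**Theorem 1 (rigidity).** *Let $E\subset\mathbb R^n$ be self-affine and let $1\le d<n$. Suppose that, for some open set $O$, the set $E\cap O$ is a nonempty $d$-dimensional $C^n$ submanifold. Then $E$ lies in a $d$-dimensional model.*

*More precisely, if the eigenvalues of the linear part of some $f\in S$ have exactly $s$ distinct moduli, then $C^n$ can be replaced by $C^{\max(2,s)}$.*

*Conversely, every model contains a self-affine set with nonempty relative interior.*

The case $n=2$ is [BK, Theorem 3(ii)].

**Corollary 2.** *A $C^n$ self-affine curve in $\mathbb R^n$ lies in a moment curve. A self-affine set in $\mathbb R^3$ that is a $C^3$ surface near one of its points lies in an affine image of one of the surfaces*
$$z=0,\qquad z=x^2,\qquad z=x^2+y^2,\qquad z=xy,\qquad z=xy+x^3 .$$
*All five occur.*

The last surface is Cayley's ruled cubic.

**Theorem 3 (sharpness).** *Let $1\le d<n$ and $0<\alpha<1$. There is a $d$-dimensional $C^{n-1,\alpha}$ submanifold with boundary $M\subset\mathbb R^n$ that is nowhere $C^n$ and contains a self-affine set $E$ with nonempty relative interior. In particular, $E$ lies in no $d$-dimensional model. For $d=1$, $E=M$ is an arc.*

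For arcs we can also decide the borderline cases.

**Theorem 4 (the endpoint for arcs).** *Let $J$ be a self-affine arc spanning $\mathbb R^n$, $n\ge2$, with an injective regular $C^{n-1}$ parametrization $c$. Suppose that $c^{(n-1)}$ is absolutely continuous, or that it is $\alpha$-Hölder for every $\alpha<1$. Then $J$ is an arc of a moment curve.*

Thus in [BK] the hypothesis "$C^2$" can be weakened to "$C^{1,\alpha}$ for all $\alpha<1$". By Theorem 3, no fixed $\alpha<1$ suffices.

The last theorem concerns arbitrary self-affine sets.

**Theorem 5.** *Let $E\subset\mathbb R^n$ be self-affine, let $Z$ be its real Zariski closure, and let $\mu$ be a self-affine measure on $E$.*

*(a) $Z$ is a model.*

*(b) If $\mu(M)>0$ for a $d$-dimensional $C^\infty$ submanifold $M$, then $\dim Z\le d$. In particular, if a $C^\infty$ curve has positive measure, then $E$ lies in a moment curve.*

*(c) If $\mu(A)>0$ for a closed real-analytic subset $A\subset\mathbb R^n$, then $Z\subset A$. A closed real-analytic set contains a self-affine set with more than one point if and only if it contains an entire moment curve.*

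*(d) For every finite $k\ge2$, some strictly convex $C^k$ plane curve contains a self-affine set that cannot be covered by countably many $C^\infty$ curves.*

Part (d) answers Q1 negatively and Q2 positively. Parts (b) and (c) answer Q3 and Q4.

**Method.** We show that all $k$-jets of the manifold lie in one orbit of an algebraic group, and that the stabilizers of the $(k-1)$-jet and the $k$-jet have the same dimension. This general scheme goes back to Singer [Si] and Gromov [G]. The sharp order comes from a new step: the contraction forces a unipotent group of nilpotency class at most $n$ to be locally transitive on the jet orbit. The use of finite-dimensional spaces of polynomials in §3 is related to the proof of [FK, Theorem B].

## 2. The Zariski closure

We regard affine maps as $(n+1)\times(n+1)$ matrices. Let $G$ be the Zariski closure of $S$ in the affine group. We use the following standard facts.

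* **(F1)** The Zariski closure of a semigroup of invertible real matrices is a real algebraic group. Such a group contains the semisimple Jordan part of each of its elements [Bo, Chapter I].
* **(F2)** For a rational representation $W$ of a real algebraic group, the orbits in $W$ and in $\mathbb P(W)$ are locally closed in the usual topology. A locally closed orbit of a Lie group action is an embedded submanifold [Z, §§2.1, 3.1].
* **(F3)** A nonempty semialgebraic set $A$ has the same dimension as its Zariski closure. Its Euclidean closure satisfies $\dim(\overline A\setminus A)<\dim A$ [BCR, §2.8].

The Lie algebra $\mathfrak g$ of $G$ consists of affine vector fields. Their bracket is the matrix commutator, up to sign.

For an invertible linear map $A$ of a finite-dimensional real space $W$, let $W_{<r}$ be the spectral subspace for the eigenvalues of modulus less than $r$. The *growth rate* $\lim\|A^mv\|^{1/m}$ of $v\neq0$ is the largest modulus occurring in the spectral decomposition of $v$. Moreover, $A^mv\to0$ if and only if $v\in W_{<1}$.

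**Lemma 6.** *Suppose that the eigenvalues of the linear part of $\gamma\in G$ have $s$ distinct moduli, all less than $1$. Then*
$$\mathfrak u=\{X\in\mathfrak g:\ \gamma^mX\gamma^{-m}\to0\}$$
*is a subalgebra normalized by $\gamma$, and every product of $s+1$ matrices from $\mathfrak u$ vanishes.*

*Proof.* The first assertion is clear. For $X\in\mathfrak u$ the convergence is exponential. Since $\gamma^mXv=(\gamma^mX\gamma^{-m})\gamma^mv$, the vector $Xv$ is zero or has a smaller growth rate than $v$. Only $s+1$ growth rates occur in $\mathbb R^{n+1}$. ∎

**Proof of Theorem 5(a).** The condition $gZ\subset Z$ is Zariski closed and holds on $S$. So $G$ preserves $Z$. Put $\gamma=f_1$ and take its fixed point $p$ as the origin. This gives (M3).

The set $Sp$ is dense in $E$, so the semialgebraic set $Gp$ is Zariski dense in $Z$. By (F3), $\dim Gp=\dim Z$, and therefore $Gp$ is not contained in the closure of $Z\setminus Gp$. So $Gp$ has an interior point in $Z$. By homogeneity it is open in $Z$.

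Near $p$, therefore, $Z$ is an analytic manifold with tangent space $\{X(p):X\in\mathfrak g\}$. The map $X\mapsto X(p)$ intertwines $\operatorname{Ad}\gamma$ with the linear contraction $\gamma$. Hence it vanishes on the spectral complement of $\mathfrak u$, and it maps $\mathfrak u$ onto $T_pZ$.

Let $U$ be the connected group with Lie algebra $\mathfrak u$. It is unipotent by Lemma 6, and $Up$ contains a neighbourhood of $p$ in $Z$. Both $Up$ and $Z$ are invariant under $\gamma^{\pm1}$, and $\gamma^mz\to p$ for every $z$. So $Z=Up$, which is (M2).

The semisimple part $\gamma_{ss}$ of $\gamma$ lies in $G$, so it preserves $Z$ and $T_pZ$. Choose a $\gamma_{ss}$-invariant complement of $T_pZ$ and write $\gamma_{ss}=A\oplus B$. Near $0$, $Z$ is the graph of an analytic map $\varphi$ with $\varphi(At)=B\varphi(t)$. The Taylor term $\varphi_j$ of degree $j$ satisfies $\varphi_j=B^{-m}\varphi_j\circ A^m$ for all $m$. This forces $\varphi_j=0$ for large $j$, so $\varphi$ is a polynomial. Its entire graph is invariant under $\gamma_{ss}^{\pm1}$ and agrees with $Z$ near $0$, so it equals $Z$. This is (M1). ∎

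**Proof of the converse in Theorem 1.** Let $Z$ be a model, with group $U$ and map $\gamma$. Let $p\in Z$ be the fixed point of $\gamma$, and let $B$ be a compact neighbourhood of $p$ in $Z$. Choose a compact $K\subset U$ with $B\subset Kp$. Choose $m$ so that $u\gamma^m$ is a contraction for every $u\in K$.

The relatively open sets $u\gamma^m(\operatorname{int}B)$, $u\in K$, cover $B$. Take a finite subcover. The attractor of the corresponding maps contains $B$, and it lies in the closed invariant set $Z$. ∎

**Lemma 7.** *Every model of positive dimension contains a moment curve. The one-dimensional models are the moment curves. The two-dimensional models in $\mathbb R^3$ are the affine images of the five surfaces in Corollary 2.*

*Proof.* Write $Z=Up$. If $X\in\operatorname{Lie}U$ and $X(p)\ne0$, then, in matrix notation,
$$\exp(tX)p=p+\sum_{j\ge1}t^jX^jp/j! .$$
Since $X$ is nilpotent, the nonzero vectors $X^jp$ are linearly independent. So this orbit is a moment curve. If $\dim Up=1$, it is open and closed in $Up$, hence equal to $Up$. Conversely, $m_r(\mathbb R)$ is a model, because the maps $t\mapsto t+a$ and $t\mapsto t/2$ lift to suitable affine maps.

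Now let $Z$ be a surface in $\mathbb R^3$. By Engel's theorem, there are coordinates with $p=0$ in which every field in $\operatorname{Lie}U$ has the form
$$a\,\partial_x+(b+cx)\,\partial_y+\ell(x,y)\,\partial_z,\qquad \ell\text{ affine}.$$
The projection of $Z$ to the $(x,y)$-plane is an orbit of a connected unipotent group. If it has dimension one, it is a line or a parabola by the argument above, and $Z$ is the cylinder over it.

Otherwise $Z$ is a graph $z=\varphi(x,y)$ near $0$. After subtracting a linear function from $z$, we may assume $d\varphi(0)=0$. Then $\operatorname{Lie}U$ contains fields
$$X=\partial_x+cx\,\partial_y+\ell_1\partial_z,\qquad Y=(1+c'x)\,\partial_y+\ell_2\partial_z$$
with $\ell_1,\ell_2$ linear. If $c'\ne0$, replace $Y$ by $[X,Y]/c'$. So we may assume $c'=0$.

Tangency gives $\varphi_y=\ell_2$ and $\varphi_x=\ell_1-cx\ell_2$. If $c\ell_2=0$, then $\varphi$ is a quadratic form. Otherwise, equality of mixed partials forces $\ell_2$ to be a multiple of $x$. Then $\varphi=a_1x^2+a_2xy+a_3x^3$ with $a_2a_3\neq0$, which is affinely equivalent to $xy+x^3$. In both cases the closed connected analytic surface $Z$ is the entire graph.

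Conversely, the five surfaces admit diagonal contractions. For quadratic $\varphi$, the translations of the $(x,y)$-plane lift to unipotent affine maps. For $\varphi=xy+x^3$, use the commuting fields $\partial_x-3x\partial_y+y\partial_z$ and $\partial_y+x\partial_z$. ∎

Corollary 2 follows from Theorem 1 and Lemma 7.

## 3. Self-affine sets and $C^\infty$ manifolds

**Lemma 8.** *Let $A$ be a Borel set with $\mu(A)>0$. Let $F$ be a $C^\infty$ map, defined near $A$, that vanishes on $A$. Then $F|_Z$ vanishes to infinite order at some point of $A\cap E$.*

*Proof.* Choose $0<\rho\le\theta<1$ with $\rho|y-y'|\le|f_iy-f_iy'|\le\theta|y-y'|$ for all $i,y,y'$.

For a coding $\omega$, put $h_m=f_{\omega_1}\cdots f_{\omega_m}$. The conditional probability of $\pi^{-1}A$ given $\omega_1,\dots,\omega_m$ is $\mu(h_m^{-1}A)$. By martingale convergence, we can fix $\omega$ with
$$x=\pi(\omega)\in A,\qquad \mu(h_m^{-1}A)\to1 .$$

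Fix $L\in\mathbb N$ and a closed ball $B$ containing the $1$-neighbourhood of $E$. A polynomial vanishing $\mu$-almost everywhere vanishes on $E$, and hence on $Z$. So $\|P\|_{L^2(\mu)}$ and $\|P\|_*=\sup_{Z\cap B}|P|$ are equivalent norms on the restrictions to $Z$ of polynomials of degree at most $L$. Consequently
$$\|P\|_*^2\le C\Big(\sup_{E\cap h_m^{-1}A}|P|^2+\big(1-\mu(h_m^{-1}A)\big)\|P\|_*^2\Big).$$
For large $m$ the last term can be absorbed, which gives
$$\|P\|_*\le C'\sup_{E\cap h_m^{-1}A}|P|. \tag{1}$$

Let $F_L$ be the Taylor polynomial of $F$ of degree $L$ at $x$. Since $F=0$ on $A$, we have $F_L\circ h_m=O(\theta^{mL})$ on $E\cap h_m^{-1}A$. Applying (1) to the components of $F_L\circ h_m$, we get $F_L=O(\theta^{mL})$ on $h_m(Z\cap B)$.

This set contains $Z\cap B(x,\rho^m)$, where also $F-F_L=O(\theta^{mL})$. Hence
$$|F(y)|=O\big(|y-x|^{L\log\theta/\log\rho}\big)\qquad(y\in Z,\ y\to x).$$
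Since $L$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 5(b).** Some relatively open $A\subset M$ with $\mu(A)>0$ is the zero set of a smooth submersion $F$ into $\mathbb R^{n-d}$. At the point $x$ given by Lemma 8, we have $T_xZ\subset\ker dF(x)$. So $\dim Z\le d$. The statement about curves follows from Lemma 7. ∎

**Proof of Theorem 5(c).** Apply Lemma 8 to local analytic equations of $A$ on a neighbourhood in which $A$ has positive measure. It shows that $Z\cap A$ has nonempty interior in $Z$. By the identity theorem this interior is also closed in $Z$. Since $Z$ is connected, $Z\subset A$. The second assertion now follows from Lemma 7 and the converse in Theorem 1. ∎

**Proof of Theorem 5(d).** Let $\tau_0(t)=t/3$ and $\tau_1(t)=(t+2)/3$, and let $K$ be the middle-thirds Cantor set. Take $\beta\in C^\infty(\mathbb R)$ positive on $(1/3,2/3)$ and zero elsewhere. With $\varepsilon=3^{-k-1}$, put
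$$\chi=\sum_w\varepsilon^{|w|}\,\beta\circ\tau_w^{-1},$$
where the sum is over all finite binary words, including the empty one. The series converges in $C^k$. On $[0,1]$, the function $\chi\geq 0$ vanishes exactly on $K$ and satisfies $\chi\circ\tau_i=\varepsilon\chi$.

Let $\varphi''=\chi$. Then $\varphi$ is strictly convex on $[0,1]$, and there $\varphi\circ\tau_i=\frac\varepsilon9\varphi+\ell_i$ with $\ell_i$ affine. The maps
$$(t,y)\mapsto\big(\tau_it,\ \tfrac\varepsilon9y+\ell_i(t)\big)$$
contract a suitably weighted norm. Their attractor is $E=\{(t,\varphi(t)):t\in K\}$.

If countably many $C^\infty$ curves covered $E$, then by (b) $E$ would lie in a line or a parabola. Strict convexity excludes a line. Since $0$ is an accumulation point of $K$, a parabola containing $E$ would have the same tangent and curvature at $(0,\varphi(0))$ as the graph of $\varphi$. That curvature is zero, which is impossible for a parabola. ∎

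## 4. Proof of Theorem 1

Let $f\in S$ have $s$ eigenvalue moduli, and let $M=E\cap O$ be of class $C^k$, where $k=\max(2,s)\le n$. It suffices to show that **some nonempty open part of $M$ is $C^\infty$**. Such a part has positive $\mu$-measure, so Theorem 5(b) gives $\dim Z\le d$. Since $M\subset Z$, the model $Z$ then has dimension exactly $d$.

For $1\le l\le k$, let $\mathcal J^l$ be the manifold of $l$-jets of $d$-dimensional submanifolds of $\mathbb R^n$, base point included. For graphs $y=\varphi(t)$, its local coordinates are $(t,(\partial^\beta\varphi(t))_{|\beta|\le l})$. The group $G$ acts smoothly on $\mathcal J^l$. The jet map $j^l:M\to\mathcal J^l$ is of class $C^{k-l}$.

### Step 1. Linearizing the action on jets

Let $\eta\in\mathcal J^l$ be represented by a submanifold $M'$ through $x$. Let $I(\eta)$ be the space of polynomials $P$ on $\mathbb R^n$ of degree at most $l+1$ such that $P(x')=o(|x'-x|^l)$ as $x'\to x$ in $M'$.

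In graph coordinates, $I(\eta)$ is the kernel of the map sending $P$ to the $l$-jet of $P(t,\varphi(t))$ at the base point. This linear map is surjective and depends smoothly on $\eta$. So $I$ is a smooth equivariant map into a Grassmannian.

The map $I$ is injective. Indeed, $I(\eta)$ contains all monomials of degree $l+1$ centred at $x$, so its common zero set is $\{x\}$. It also contains the components of $y-\varphi_{\le l}(t)$, where $\varphi_{\le l}$ is the Taylor polynomial of $\varphi$. Any $d$-manifold through $x$ along which these components vanish to order $l$ has jet $\eta$.

Composing with the Plücker embedding gives a smooth equivariant injection
$$\iota:\mathcal J^l\to\mathbb P(W),$$
where $W$ is a rational representation of $G$. By (F2), all $G$-orbits in $\mathcal J^l$ are locally closed embedded submanifolds.

### Step 2. The jets of $M$ lie in one orbit

Let $\Gamma=\{h\in S:h(E)\subset O\}$. Each $h\in\Gamma$ maps $M$ diffeomorphically onto an open subset of $M$. Hence
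$$j^l(hx)=h\cdot j^l(x)\qquad(h\in\Gamma,\ x\in M). \tag{2}$$

Let $x,x'\in M$. The small pieces containing $x'$ give maps $h_m\in\Gamma$ with $h_mx\to x'$. By (2), $j^l(x')$ lies in the closure of $G\cdot j^l(x)$. By symmetry, the orbits of $j^l(x)$ and $j^l(x')$ have the same closure. Each is open and dense in that closure, so they coincide. Thus $j^l(M)$ lies in a single orbit $\mathcal O_l$.

Fix $g_0\in\Gamma$. The set $g_0S\subset\Gamma$ is Zariski dense in $G$. Put $\gamma=g_0fg_0^{-1}\in G$. Its fixed point $p$ lies in $g_0(E)\subset M$, and $\gamma g_0S\subset g_0S$. Put $\xi=j^k(p)$. For $h\in g_0S$, equation (2) gives
$$\gamma^mh\xi=j^k(\gamma^mhp)\longrightarrow\xi. \tag{3}$$
In particular $\gamma\xi=\xi$. Let $\mathfrak u$ be the algebra of Lemma 6 for this $\gamma$.

### Step 3. The convergence in (3) is exponential

Choose affine coordinates $(t,y)$ with $p=0$ and $T_pM=\{y=0\}$. Then $\gamma(t,y)=(At+Cy,By)$. Write a $k$-jet near $\xi$ as $(a,z)$, where $a$ is its $(k-1)$-jet and $z$ is its homogeneous Taylor term of degree $k$.

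Let $\xi=(a_*,z_*)$, and let $\gamma^mh\xi=(a_m,z_m)$ for large $m$. The points $\gamma^mhp$ tend to $p$ exponentially and $j^{k-1}$ is $C^1$. So $a_m\to a_*$ exponentially.

Since $k\ge2$, the map $\gamma$ acts affinely on the fibre over $a_*$:
$$\gamma(a_*,z_*+q)=(a_*,z_*+Lq),\qquad Lq=B\circ q\circ A^{-1}.$$
Indeed, adding a homogeneous term $q$ of degree $k$ to a graph tangent to $\{y=0\}$ changes the image graph by $Bq(A^{-1}t)+o(|t|^k)$.

The action is smooth, so $e_m=z_m-z_*$ satisfies
$$e_{m+1}=Le_m+\varepsilon_m,\qquad \varepsilon_m=O(\vartheta^m),\qquad e_m\to0,$$
for some $\vartheta<1$. Split this recurrence along the spectral subspaces of $L$ for moduli $<1$ and $\ge1$.

On the first subspace, forward iteration gives exponential decay. On the second, $\|L^{-i}\|$ grows at most polynomially, so
$$\tilde e_m=-\sum_{i\ge0}L^{-i-1}\varepsilon_{m+i}=O(\vartheta^m)$$
solves the same recurrence. The difference $e_m-\tilde e_m$ is an $L$-orbit in this subspace tending to $0$, so it is zero. Hence $e_m\to0$ exponentially.

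### Step 4. Every tangent vector of $\mathcal O_k$ at $\xi$ comes from $\mathfrak u$

Write $\iota(\xi)=[w]$ and $\gamma w=\kappa w$. Let $h\in g_0S$ and $v=hw$. By Step 3, $[\gamma^mv]\to[w]$ exponentially.

The directions of $\gamma^mv$ approach the spectral subspace whose modulus is the growth rate of $v$. So this rate is $|\kappa|$. Because the convergence is exponential, the image of $v$ in $W/\mathbb Rw$ is zero or has a strictly smaller growth rate. Thus
$$hw\in\mathbb Rw+W_{<|\kappa|}.$$
This is an algebraic condition on $h$, so it holds for all $h\in G$. Differentiating at the identity gives $\mathfrak gw\subset\mathbb Rw+W_{<|\kappa|}$.

The map $\mathfrak g\to W/\mathbb Rw$, $X\mapsto Xw$, intertwines $\operatorname{Ad}\gamma$ with $\kappa^{-1}\gamma$. Since $\iota$ is injective, its kernel is the Lie algebra $\mathfrak h$ of the stabilizer of $\xi$. So all eigenvalues of $\operatorname{Ad}\gamma$ on $\mathfrak g/\mathfrak h$ have modulus less than $1$. That is,
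$$\mathfrak g=\mathfrak u+\mathfrak h. \tag{4}$$

### Step 5. The projection $\mathcal O_k\to\mathcal O_{k-1}$ is a local diffeomorphism at $\xi$

The projection is an equivariant map between orbits, so it is a submersion. We show that its differential at $\xi$ is injective.

Subtract from $y$ the Taylor polynomial of degree $k$ of the graph function of $M$. In these new smooth coordinates, still called $(t,y)$, the manifold $M$ is the graph of a $C^k$ function $\varphi$ whose $k$-jet at $0$ vanishes. For a vector field $X=X^t\cdot\partial_t+X^y\cdot\partial_y$, put
$$\nu_X(t)=X^y(t,0).$$
The time-$\varepsilon$ flow of $X$ sends $\{y=0\}$ to a graph $y=\varepsilon\nu_X(t)+O(\varepsilon^2)$, depending smoothly on $(\varepsilon,t)$. So for $l\le k$, the tangent vector induced by $X$ at $j^l(p)$ is
$$\big(X^t(0),\ (\partial^\beta\nu_X(0))_{|\beta|\le l}\big). \tag{5}$$

The $C^1$ map $j^{k-1}$ takes values in $\mathcal O_{k-1}$. Its derivative at $p$ in the direction $v\in\mathbb R^d$ is $(v,0)$. By (4) and (5), for each $v$ there is $Y_v\in\mathfrak u$ with
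$$Y_v^t(0)=v,\qquad \nu_{Y_v}=O(|t|^k). \tag{6}$$

Suppose that the differential of the projection is not injective. By (4) and (5), there is $X_k\in\mathfrak u$ with
$$X_k(p)=0,\qquad \nu_{X_k}=q_k+O(|t|^{k+1}),$$
where $q_k\ne0$ is homogeneous of degree $k$.

We construct $X_l\in\mathfrak u$ for $l=k-1,\dots,0$ such that $\nu_{X_l}=q_l+O(|t|^{l+1})$, with $q_l\neq0$ homogeneous of degree $l$. Given $X=X_l$ with $l\ge1$, choose $v$ with $\partial_vq_l\ne0$ and put $Y=Y_v$. On $\{y=0\}$,
$$\nu_{[Y,X]}=Y^t\cdot\partial_t\nu_X+\nu_Y\cdot\partial_yX^y-X^t\cdot\partial_t\nu_Y-\nu_X\cdot\partial_yY^y .$$

* The first term is $\partial_vq_l+O(|t|^l)$.
* The second and fourth terms are $O(|t|^l)$.
* The third term is $O(|X^t|\,|t|^{k-1})$ by (6). This is $O(|t|^l)$ if $l<k$. It is also $O(|t|^l)$ if $l=k$, because $X_k(p)=0$.

So $X_{l-1}=[Y,X_l]$ has the required property, with $q_{l-1}=\partial_vq_l$.

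The field $X_0$ is therefore a nonzero iterated commutator of $k+1\ge s+1$ elements of $\mathfrak u$. This contradicts Lemma 6.

### Step 6. Bootstrapping

Let $\Psi$ be the smooth local inverse given by Step 5. Since $j^k$ is continuous and the orbits are embedded,
$$j^k=\Psi\circ j^{k-1}$$
on a fixed neighbourhood of $p$ in $M$. Suppose that $\varphi$ is $C^r$ there, with $r\ge k$. Then $j^{k-1}$ is $C^{r-k+1}$, hence so is $j^k$, and thus $\varphi$ is $C^{r+1}$. By induction $M$ is $C^\infty$ near $p$. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

Put $q_0=2^{-\alpha}>1/2$, $q_1=1-q_0$, and $\tau_i(t)=(t+i)/2$ for $i=0,1$. Let $\sigma$ be the distribution function of the $(q_0,q_1)$-Bernoulli measure on $[0,1]$, a classical singular function [Sa]. It satisfies $\sigma\circ\tau_i=q_i\sigma+\text{const}$.

The increment of $\sigma$ over a dyadic interval is the product of the corresponding weights. So $\sigma$ is $\alpha$-Hölder, but it is not Lipschitz on any interval. Choose $\varphi$ with $\varphi^{(n-1)}=\sigma$. Then
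$$\varphi(\tau_it)=\nu_i\varphi(t)+R_i(t),\qquad \nu_i=2^{1-n}q_i,$$
with polynomials $R_i$ of degree at most $n-1$.

Let $a=n-d\ge1$ and $b=d-1$. Let $\mathcal P_b$ be the space of polynomials of degree at most $b$ in a variable $u$, with $\mathcal P_{-1}=0$. Identify $\mathbb R^n$ with $\mathbb R^a\times\mathcal P_b$, and set
$$M=\{(m_a(t),Y):\ t\in[0,1],\ Y\in\mathcal P_b,\ Y(t)=\varphi(t)\}.$$
Writing $Y=\sum y_ju^j$, we see that $M$ is a graph over $(t,y_1,\dots,y_b)$, with $y_0=\varphi(t)-\sum_{j\ge1}y_jt^j$. So $M$ is a closed subset of $\mathbb R^n$ and a $d$-dimensional $C^{n-1,\alpha}$ manifold with boundary. It is nowhere $C^n$.

**The maps.** Since $a+b=n-1$, there is a polynomial $K_i(t,u)$ of degree at most $a$ in $t$ and at most $b$ in $u$ with $K_i(t,t)=R_i(t)$. For $Q\in\mathcal P_{b-1}$, define
$$F_{i,Q}(m_a(t),Y)=(m_a(\tau_it),\widetilde Y),\qquad \widetilde Y(\tau_iu)=\nu_iY(u)+K_i(t,u)+(u-t)Q(u).$$
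These expressions are affine in $(t,\dots,t^a,Y)$, so they define an affine map of $\mathbb R^n$. Setting $u=t$ shows that $F_{i,Q}(M)\subset M$.

The linear parts of all these maps are triangular in a common basis. The diagonal entries are $2^{-j}$ for $1\le j\le a$ and $2^j\nu_i$ for $0\le j\le b$, and all lie in $(0,1)$. So the maps are invertible. After rescaling the basis vectors, any finite family of them consists of contractions.

**The attractor.** Parametrize $M$ by $(t,V)\in[0,1]\times\mathcal P_{b-1}$, through $Y(u)=\varphi(t)+(u-t)V(u)$. Then $F_{i,Q}$ sends $(t,V)$ to $(\tau_it,\widetilde V)$, where
$$\tfrac12\widetilde V(\tau_iu)=\nu_iV(u)+\frac{K_i(t,u)-K_i(t,t)}{u-t}+Q(u).$$

Let $D$ be the closed unit ball of $\mathcal P_{b-1}$, and let $B=[0,1]\times D$. Any point of $\tau_i([0,1])\times D$ equals $F_{i,Q}(t,0)$ for suitable $t$ and $Q$. For this $Q$, the set $F_{i,Q}(B)$ contains a neighbourhood of that point in $\tau_i([0,1])\times\mathcal P_{b-1}$.

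By compactness, finitely many of the sets $F_{i,Q}(B)$ cover $B$. The attractor $E$ of these maps satisfies $B\subset E\subset M$. If $d=1$, then $B=M$. ∎

## 6. Proof of Theorem 4

We first show that one point of nondegenerate contact with a moment curve is enough.

**Lemma 9.** *Let $J\ni0$ be a connected self-affine set with more than one point. Suppose that*
$$x_j=x_1^j+o(|x_1|^j)\qquad(2\le j\le n)$$
*as $x\to0$ in $J$. Then $J$ is an arc of a moment curve.*

*Proof.* Take pieces $h_m(J)\ni0$ with diameters tending to $0$. Let $r_m$ be the maximum of $|x_1|$ on $h_m(J)$. By the hypothesis, $r_m>0$ for large $m$.

The affine maps $\operatorname{diag}(r_m^{-1},\dots,r_m^{-n})\circ h_m$ are uniformly bounded on $J$. So a subsequence converges on the affine hull of $J$ to an affine map $g$. By the hypothesis, $g(J)\subset m_n(\mathbb R)$.

The first coordinate of $g(J)$ fills an interval of length at least $1$. Hence $g(J)$ is an arc of $m_n(\mathbb R)$, and it spans $\mathbb R^n$. So $g$ is an affine bijection. ∎

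Now let $J$ be as in Theorem 4. We may replace $J$ by any of its pieces. Both regularity hypotheses are preserved when we reparametrize by a linear coordinate with nonvanishing derivative.

### Step 1. A normal form

We claim that, after passing to a piece and changing affine coordinates,
$$J=\{(t,\dots,t^{n-1},\varphi(t)):t\in I\} \tag{7}$$
for a compact interval $I$. For $n=2$ this is clear, so let $n\ge3$.

Let $r\le n-1$ be maximal such that $c',\dots,c^{(r)}$ are independent somewhere. They are then independent on an open interval. If $r<n-1$, their span is constant on that interval, so a subarc lies in an $r$-plane. This is impossible, because every subarc contains a piece and every piece spans $\mathbb R^n$. So $r=n-1$.

Choose $f\in S$ with $f(J)$ inside this open subarc. Normalize so that its fixed point is $c(0)=0$. Write $f\circ c=c\circ\tau$ and $\lambda=\tau'(0)$.

Differentiation shows that $f$ preserves the osculating spaces $\operatorname{span}(c'(0),\dots,c^{(j)}(0))$ for $j\le n-1$. The successive eigenvalues are $\lambda,\dots,\lambda^{n-1}$, so $0<|\lambda|<1$. Since $\tau$ is $C^2$, we have $\tau^m(t)=O(|\lambda|^m)$.

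Let $\ell\ne0$ be a linear form vanishing on the osculating hyperplane. Then $\ell\circ f=\nu\ell$, where $\nu$ is the remaining eigenvalue. Choose $t$ with $\ell(c(t))\ne0$. Then
$$\nu^m\ell(c(t))=\ell(c(\tau^mt))=o(|\lambda|^{m(n-1)}).$$
So $|\nu|<|\lambda|^{n-1}$, and $f$ is diagonalizable.

In eigencoordinates, the curve near $0$ is $(t,\varphi_2(t),\dots,\varphi_n(t))$. For $2\le j\le n-1$ we have
$$\varphi_j(\lambda t)=\lambda^j\varphi_j(t),\qquad \varphi_j(t)=a_jt^j+o(|t|^j),\qquad a_j\ne0 .$$
Iterating the first relation gives $\varphi_j(t)=a_jt^j$, as in the proof of [BK, Theorem 3(i)]. Rescaling the coordinates and passing to $f^m(J)$ gives (7).

Put $\psi=\varphi^{(n-1)}$. It is nonconstant, because $J$ spans $\mathbb R^n$.

### Step 2. The absolutely continuous case

If $\psi$ is absolutely continuous, it has a finite nonzero derivative at some interior point $t_0$. Then
$$\varphi(t)=P(t)+a(t-t_0)^n+o(|t-t_0|^n),\qquad \deg P\le n-1,\quad a\ne0 .$$
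After an affine change of coordinates, Lemma 9 applies.

### Step 3. The Hölder case

Suppose that $\psi$ is $\alpha$-Hölder for all $\alpha<1$. By Step 2, it suffices to show that $\psi$ is Lipschitz.

Each $f\in S$ induces a map $\tau_f$ of $I$ onto a subinterval $I_f$. Put $e=n(n+1)/2$. We claim that, with constants independent of $f$,
$$|\tau_f'|\asymp|I_f|,\qquad \operatorname{osc}_{I_f}\psi\asymp|\det f|\,|I_f|^{1-e}. \tag{8}$$

*Case $n\ge3$.* The Zariski closure $Z$ of $J$ lies in the cylinder $m_{n-1}(\mathbb R)\times\mathbb R$. If $\dim Z=1$, the theorem follows from Theorem 5(a) and Lemma 7. Otherwise $Z$ is open and closed in the cylinder, hence equal to it.

The only lines in the cylinder are its rulings, so $f$ permutes them. Thus $f$ induces an affine automorphism of $m_{n-1}(\mathbb R)$. Both $\tau_f(t)$ and $\tau_f(t)^{n-1}$ are then polynomials of degree at most $n-1$, so $\tau_f(t)=\lambda t+b$.

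It follows that $\varphi\circ\tau_f=\nu\varphi+P$, where $\deg P\le n-1$ and $\det f=\lambda^{n(n-1)/2}\nu$. Therefore $\psi\circ\tau_f=\nu\lambda^{1-n}\psi+\text{const}$, which gives (8).

*Case $n=2$.* The linear part of $f$ sends $(1,\psi)$ to $\tau_f'\cdot(1,\psi\circ\tau_f)$. So $\tau_f'$ is a nonvanishing affine function of $\psi$. Taking determinants gives
$$\psi(\tau_ft)-\psi(\tau_fu)=\frac{\det f}{\tau_f'(t)\,\tau_f'(u)}\big(\psi(t)-\psi(u)\big).$$
The functions $\log|\tau_{f_i}'|$ are Hölder, and $|I_f|$ decays exponentially with the word length of $f$. By the chain rule, the oscillation of $\log|\tau_f'|$ is therefore bounded uniformly in $f$. This is the usual bounded distortion argument, and (8) follows.

Now let $\lambda$ be the derivative of $\tau_f$ at its fixed point. Applying (8) to $f^m$ and using the Hölder condition gives
$$|\det f|^m|\lambda|^{m(1-e)}\le C_\alpha|\lambda|^{m\alpha}.$$
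Take $m$-th roots, let $m\to\infty$, and then let $\alpha\to1$. We obtain $|\det f|\le|\lambda|^e$. By (8) again,
$$\operatorname{osc}_{I_f}\psi\le C|I_f|\qquad\text{for all }f\in S .$$

Given $[u,t]\subset I$, take a minimal cover of it by intervals $I_f$ of word length $m$. Each point lies in at most two of them, so their total length is at most $2(t-u)+o(1)$ as $m\to\infty$. Summing the oscillations gives $|\psi(t)-\psi(u)|\le2C(t-u)$. So $\psi$ is Lipschitz. ∎

**Remark.** Theorems 1 and 3 show that the critical smoothness exponent is $n$ for every $1\le d<n$. For $d\ge2$, I do not know whether $C^n$ in Theorem 1 can be replaced by the endpoint class $C^{n-1,1}$, as it can for arcs.
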